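\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Mm}{\mathscr{M}}
\newcommand{\Oo}{\mathscr{O}}
\renewcommand{\bar}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ch}{ch}

\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
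\numberwithin{equation}{subsection}

\begin{document}

\title{$K(\pi,1)$-neighborhoods with boundary in arbitrary residue characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Achinger proved that a log smooth scheme with smooth generic fiber over a mixed characteristic discrete valuation ring has a basis of \'etale neighborhoods whose generic fibers are $K(\pi,1)$ schemes. We prove the same assertion for the complement of the logarithmic boundary, and we extend both assertions to residue characteristic zero for regular, in particular semistable, schemes. For the complement of the boundary, simplicial toric singularities are allowed as well. Our neighborhoods are iterated fibrations in curves. We also show that in residue characteristic zero a general log smooth scheme need not have neighborhoods of this shape.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
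\tableofcontents

\section{Introduction}

\subsection{}
A connected noetherian $\QQ$-scheme is a \emph{$K(\pi,1)$} if the cohomology of every locally constant constructible abelian sheaf on it is computed by the \'etale fundamental group. For a disconnected scheme we ask this of each component. Artin \cite[Exp.~XI]{SGA4} showed that a smooth variety in characteristic zero has a basis of such open sets, by exhibiting them as iterated fibrations in affine curves. We say that a variety built from such fibrations and from finite \'etale maps is \emph{of Artin type} (Definition~\ref{def:artin}). Our subject is the version of Artin's theorem over a discrete valuation ring, which originates in Faltings' work on $p$-adic Hodge theory.

\subsection{}\label{setup}
Throughout, $V$ is a discrete valuation ring with uniformizer $\varpi$, fraction field $K$ of characteristic zero, and arbitrary residue field $k$. The closed, generic and geometric generic points of $S=\Spec V$ are $s$, $\eta$ and $\bar\eta$. For an $S$-scheme $X$ of finite type and an open subscheme $X^\circ$, consider the following conditions.
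\begin{enumerate}
\item[$(\mathbf A^+)$] The \'etale $X$-schemes $U$ with $U\times_X X^\circ_\eta$ of Artin type form a basis of the \'etale topology.
\item[$(\mathbf A)$] The \'etale $X$-schemes $U$ with $U\times_X X^\circ_{\bar\eta}$ a $K(\pi,1)$ form a basis of the \'etale topology.
\item[$(\mathbf B)$] $X_{(\bar x)}\times_X X^\circ_{\bar\eta}$ is a $K(\pi,1)$ for each strict localization $X_{(\bar x)}$ of $X$.
\end{enumerate}
The last two labels are those of \cite[1.5]{Ach15}. We have $(\mathrm A^+)\Rightarrow(\mathrm A)\Rightarrow(\mathrm B)$, and (B) implies that the Faltings topos computes the cohomology of local systems on $X^\circ_{\bar\eta}$.

\subsection{}
Faltings \cite[Lemma 2.1]{Fal} proved (A) for $X$ smooth over $S$ and $X^\circ=X$; see also \cite{Ols,Lodh}. Give $S$ its standard log structure. The main theorem of Achinger \cite[Theorem 6.1]{Ach15} states that (A) holds for a log smooth $(X,\Mm_X)$ provided that
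\[ \chara k>0,\qquad X^\circ=X,\qquad X_\eta \text{ is smooth}. \]
He expects the first hypothesis to be unnecessary, but shows that his method breaks down without it already for semistable curves \cite[1.6, 6.3]{Ach15}. He also notes that the open set which matters in applications is the locus $X_{tr}$ where $\Mm_X$ is trivial. For $X^\circ=X_{tr}$, and in residue characteristic zero, he obtains only (B).

Later, Achinger \cite[\S 1.5]{Ach17} proved (B) for $X^\circ=X$ and arbitrary $X$ in mixed characteristic. That theorem concerns the limit of all neighborhoods and produces no $K(\pi,1)$ of finite type. As far as we know, \cite[Theorem 6.1]{Ach15} has remained the most general result on (A).

\subsection{}
We relax all three hypotheses. Call a sharp fs monoid \emph{simplicial} if the extremal rays of the cone it spans are linearly independent. Write $X_\QQ=X\otimes_\ZZ\QQ$. This is $X_\eta$ if $\chara k>0$, and $X$ if $\chara k=0$.

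\begin{theorem*}[\ref{main}]
Let $(X,\Mm_X)$ be a fine log scheme, log smooth and of finite type over $S$.
\begin{enumerate}[(a)]
\item If $X_\QQ$ is regular, then $(\mathrm A^+)$, and hence $(\mathrm A)$, holds both for $X^\circ=X$ and for $X^\circ=X_{tr}$.
\item If $\Mm_X$ is saturated and the stalks of $\bar\Mm_X$ on $X_\QQ$ are simplicial, then $(\mathrm A^+)$, and hence $(\mathrm A)$, holds for $X^\circ=X_{tr}$.
\end{enumerate}
\end{theorem*}

Part (a) contains Achinger's theorem and settles the case with boundary under the same hypotheses. It also confirms his expectation for semistable schemes, and more generally for regular schemes in residue characteristic zero whose special fiber has normal crossings support.

\subsection{}
The theorem is deduced from two results in the Zariski topology. The first gives a neighborhood of the \emph{whole} special fiber, so that passing to it leaves the $p$-adic completion unchanged. It makes no assumption on the singularities of $X_s$.

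\begin{theorem*}[\ref{mixed}]
Let $\chara k=p>0$, let $X$ be affine of finite type over $S$, let $(t_1,\dots,t_d):X_\eta\to\AA^d_K$ be \'etale, and let $0\le b\le d$. Then $X_s$ has a basis of open neighborhoods $U$ such that $U_\eta\setminus\{t_1\cdots t_b=0\}$ is of Artin type.
\end{theorem*}

\begin{theorem*}[\ref{equi}]
Let $\chara k=0$, let $X$ be regular of finite type over $S$, and let $B$ be a strict normal crossings divisor whose support contains $X_s$. Then every point of $X_s$ has a basis of open neighborhoods $U$ such that $U\setminus B$ is of Artin type.
\end{theorem*}

\subsection{}
As in Artin's proof, we fiber in curves and use induction on the dimension. The new difficulty appears at a corner of the boundary. There the fiber through the given point is forced to contain a boundary stratum, so it cannot be put in general position with respect to the closed set we want to remove. We deal with this by multiplying the coordinates by rational functions which are units at the point but have zeros and poles elsewhere. The central fiber becomes reducible, but it is not part of $X^\circ$, and the nearby fibers are well behaved. In residue characteristic zero the base is semistable rather than smooth, and the map is never quasi-finite, so the obstacle of \cite[6.3]{Ach15} does not arise.

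In mixed characteristic we reduce to affine space by a finite map. The idea of such a reduction is Lodh's, and the use of exponents divisible by a high power of $p$ is Achinger's; see \cite[1.6]{Ach15}. For finite \'etale maps respecting a normal crossings divisor in characteristic $p$, see Kedlaya \cite{Ked}. We add control of the boundary and an estimate valid over the whole unit polydisc.

\subsection{}
One would like to have (A) for all log smooth $X$ with smooth generic fiber when $\chara k=0$, and for all $X$ with smooth generic fiber when $\chara k>0$. We do not decide these two questions. We do show that $(\mathrm A^+)$ is \emph{false} in both settings (Propositions~\ref{polygon} and~\ref{chern}). A positive answer to either would therefore require $K(\pi,1)$ varieties which are not of Artin type.

\subsection{Outline}
Section~\ref{s:prelim} collects preliminaries. Section~\ref{s:affine} treats affine space with its coordinate hyperplanes, and Section~\ref{s:mixed} deduces the mixed characteristic result. Section~\ref{s:equi}, which is independent of these two, treats residue characteristic zero. The main theorem is proved in Section~\ref{s:main}, and Section~\ref{s:examples} contains the counterexamples.

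\section{Schemes of Artin type}\label{s:prelim}

We abbreviate ``strict normal crossings'' to snc. \'Etale neighborhoods are of finite type.

\begin{definition}\label{def:artin}
A morphism $Y\to T$ is an \emph{elementary fibration} if $Y=\bar Y\setminus\Sigma$, where $\bar Y\to T$ is smooth and proper of pure relative dimension one, and $\Sigma$ is a closed subscheme, finite \'etale over $T$, which meets every component of every geometric fiber. The fibers need not be connected. A scheme $Y$ over a field $F$ of characteristic zero is \emph{of Artin type} if $Y\to\Spec F$ is a composition of elementary fibrations and finite \'etale maps.
\end{definition}

This property is preserved by extension of $F$. If $F'/F$ is finite, an $F'$-scheme $Y$ is of Artin type over $F'$ if and only if it is so over $F$, because $Y$ is open and closed in $Y\otimes_FF'$. The next lemma is Artin's argument.

\begin{lemma}
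If $Y$ is of Artin type over $F$, then $Y$ and $Y_{\bar F}$ are $K(\pi,1)$ schemes.
\end{lemma}

\begin{proof}
Being a $K(\pi,1)$ is insensitive to field extensions \cite[Proposition 3.4(c)]{Ach15}. After descending to a finitely generated field we may thus assume $F=\CC$. On connected components, each map in the tower is a finite covering, or a fiber bundle in connected affine curves over a finite covering. So each component of $Y(\CC)$ is aspherical, and its fundamental group is an iterated extension of finitely generated free groups. Such a group has the same cohomology with finite coefficients as its profinite completion \cite[I, \S 2.6]{Serre}. We conclude by the comparison between \'etale and singular cohomology \cite[Exp.~XI, \S 4]{SGA4}.
\end{proof}

\begin{lemma}\label{spec}
Let $W$ be of finite type over $S$, let $Z\subseteq W_\eta$ be locally closed, and let $w$ be a closed point of $W_s$ lying in $\bar Z$. For some extension to $\bar K$ of the absolute value of $K$, a point of $Z(\bar K)$ specializes to $w$.
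\end{lemma}

\begin{proof}
We may assume $Z$ integral. In $R=\Oo_{\bar Z,w}$ choose a nonzero multiple $g$ of $\varpi$ with $D(g)$ mapping into $Z$. Complete it to a system of parameters $g,a_2,\dots,a_n$. A minimal prime $\mathfrak p$ over $(a_2,\dots,a_n)$ satisfies $g\notin\mathfrak p$ and $\dim R/\mathfrak p=1$. By the dimension formula, the fraction field of $R/\mathfrak p$ is finite over $K$. Take a valuation ring of $\bar K$ dominating $R/\mathfrak p$.
\end{proof}

\subsection{Resolution}\label{res}
Let $Y'$ be reduced and of finite type over a field or a discrete valuation ring containing $\QQ$. Let $Y\subseteq Y'$ be a dense regular open subscheme and $D\subseteq Y$ an snc divisor. \emph{There is a blow-up $\bar Y\to Y'$ with center disjoint from $Y$ such that $\bar Y$ is regular, $\bar Y\setminus Y$ is a divisor, and $\bar D\cup(\bar Y\setminus Y)$ is snc.} To obtain this, blow up $Y'\setminus Y$ and the closures of the components of $D$, and apply \cite[Theorem 1.1.6]{Tem} to the resulting Cartier divisors.

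\subsection{Bertini}\label{bertini}
Let $Y_1,\dots,Y_n$ be disjoint smooth subschemes of $\PP^d_k$, let $o$ be a rational point, and let $\Phi$ be a finite set of closed points other than $o$. \emph{In every sufficiently large degree there is a form with prescribed first order Taylor expansion at $o$, vanishing nowhere on $\Phi$, whose zero locus meets each $Y_j\setminus\{o\}$ transversally.} For infinite $k$ this is the usual dimension count. For finite $k$ it follows from \cite[Theorem 1.3]{Poo}.

\section{Affine space with boundary}\label{s:affine}

Here the residue characteristic is arbitrary. The closed set to be avoided is placed in the polar divisor of the fibration. The fibers then meet it only in a fixed set of base points, so its singularities play no role.

\begin{proposition}\label{affine}
Let $0\le b\le d$, and for an open $U\subseteq\AA^d_S$ put $U^\circ=U_\eta\setminus\{t_1\cdots t_b=0\}$. The origin $o\in\AA^d_s$ has a basis of open neighborhoods $U$ with $U^\circ$ of Artin type.
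\end{proposition}

\noindent\emph{Proof.} We use induction on $d$, the case $d=0$ being trivial. Put $b'=\min(b,d-1)$.

\subsubsection{}
Embed $\AA^d_S$ in $\PP^d_S$ with $t_i=T_i/T_0$. Any given neighborhood of $o$ contains $\{h\ne0\}$ for some form $h$ over $V$ which is divisible by $T_0$ and satisfies $h(o)\neq0$. We choose forms $s_1,\dots,s_{d-1}$ over $V$, of degrees $m_i\deg h$ with $m_i\geq1$, such that $s_i=T_ig_i$ for $i\le b'$. Call the hypersurfaces of $\PP^d_k$ defined by
\[ T_1,\dots,T_b,\qquad g_1,\dots,g_{b'},\qquad s_{b'+1},\dots,s_{d-1} \]
\emph{marked}. We require that:
\begin{enumerate}[(i)]
\item $g_i(o)\ne0$ for $i\le b'$, and $s_i(o)=0$ for all $i$;
\item the marked hypersurfaces are smooth and meet transversally;
\item any $j$ of them intersect $\{h=0\}$ in dimension at most $d-1-j$.
\end{enumerate}
The coordinate hyperplanes satisfy (iii), since their intersections are linear spaces through $o$. We add the other forms one at a time by \ref{bertini}, and lift them to $V$. The $Y_j$ are the strata defined by the hypersurfaces already chosen, including the open stratum. The set $\Phi$ has a point on each irreducible component of each intersection in (iii) obtained so far. At $o$ we prescribe the expansion $1$ for $g_i$, and $t_i$ for $s_i$ with $i>b'$.

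\subsubsection{}
Let $c_1,\dots,c_{d-1}$ be coordinates on $\AA^{d-1}_S$, and let $o'$ be the origin of its special fiber. For an $\AA^{d-1}_S$-scheme, the superscript $\circ$ denotes the locus $\varpi c_1\cdots c_{b'}\ne0$. Put $f_i=s_i/h^{m_i}$ and
\[ C=\{s_i=c_ih^{m_i},\ 1\le i<d\}\subseteq\PP^d_S\times_S\AA^{d-1}_S. \]
Over $\{h\neq0\}$, this is the graph of $f=(f_i)$. Its intersection with $\{h=0\}$ is $\Gamma\times\AA^{d-1}$, where $\Gamma=\{h=s_1=\dots=s_{d-1}=0\}$. By (iii) and properness, $\Gamma$ is finite over $S$. Let $D=C\cap\{T_d=0\}$ if $b=d$, and $D=\emptyset$ otherwise. By (iii) again, $D$ is disjoint from $\Gamma\times\AA^{d-1}$.

We claim that \emph{every closed point $z\in C$ over $o'$ has a neighborhood $N$ such that $N^\circ$ is smooth of relative dimension one, and $(N\cap D)^\circ$ is \'etale, over $\AA^{d-1}_K$.} Note that for each $i$, the point $z$ lies on a marked hypersurface defined by a factor of $s_i$.

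\subsubsection{}
Suppose $h(z)=0$. By (iii), $z$ lies on exactly one such hypersurface for each $i$, and $z\notin D$. By (ii) the differentials of the $s_i$ are independent at $z$. Hence $C\to\AA^{d-1}_S$ is smooth of relative dimension one at $z$.

\subsubsection{}
Suppose $h(z)\ne0$, and identify $C$ with $\PP^d_S$ near $z$. By (ii), the equations of the marked hypersurfaces through $z$ are part of a system of \'etale coordinates over $S$. Each $f_i$ is a unit times a product of one or two of these coordinates, and no coordinate occurs in two different $f_i$. Let $\sigma_i$ be one of those occurring in $f_i$. Put
\[
(\theta_i,\omega_i)=\begin{cases}(\sigma_i\,\partial/\partial\sigma_i,\ \dlog f_i)& i\le b',\\ (\partial/\partial\sigma_i,\ df_i)& i>b'.\end{cases}
\]
The functions $\omega_j(\theta_i)$ are regular near $z$. At $z$ they equal $\delta_{ij}$ if $i\le b'$, and a unit times $\delta_{ij}$ if $i,j>b'$. So the matrix $(\omega_j(\theta_i))$ is invertible on a neighborhood $N$ of $z$. On $N^\circ$ the $df_j$ are therefore independent on the span of the $\theta_i$. As the $\theta_i$ are tangent to $D$, the claim follows.

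\subsubsection{}
Since $C\to\AA^{d-1}_S$ is proper, the union of the sets $N$ contains the preimage of a neighborhood $W$ of $o'$. By induction we can take $W^\circ$ of Artin type. Let
\[ U=\{hg_1\cdots g_{b'}\ne0\}\cap f^{-1}(W). \]
This is a neighborhood of $o$. The scheme $U^\circ$ is obtained from the smooth proper curve $C|_{W^\circ}$ by removing $(\Gamma_\eta)_{red}\times W^\circ$ and $D|_{W^\circ}$, which are disjoint and finite \'etale over $W^\circ$. Every curve in $\PP^d$ meets $\{h=0\}$. Thus $U^\circ\to W^\circ$ is an elementary fibration. \hfill$\qed$

\section{The mixed characteristic case}\label{s:mixed}

We begin with a Noether normalization adapted to the boundary.

\begin{lemma}\label{noether}
Let $Y=\Spec R$, let $(t_1,\dots,t_d):Y\to\AA^d_K$ be \'etale, and let $b\le d$. There is a finite map $(w_1,\dots,w_d):Y\to\AA^d_K$ with $w_i\in t_iR$ for $i\le b$.
\end{lemma}

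\begin{proof}
Let $D_i=\{t_i=0\}$ for $i\le b$ and $D_i=\emptyset$ for $i>b$. Apply \ref{res} to a projective closure of $Y$. We get a smooth projective $\bar Y$ with boundary $H$ such that $H+\sum\bar D_i$ is snc. A large multiple of the hyperplane at infinity minus the exceptional divisor is ample and effective with support $H$. A further multiple gives an ample line bundle $L$ with a section $h$ vanishing exactly on $H$, such that all $L(-\bar D_i)$ are globally generated.

Choose general sections $s_i$ of $L$ with divisors $\bar D_i+G_i$. For $I\subseteq\{1,\dots,d\}$, the set $H\cap\bigcap_{i\in I}\bar D_i$ has dimension at most $d-1-|I|$. It therefore misses $\bigcap_{i\notin I}G_i$. Hence $(h:s_1:\dots:s_d)$ is a morphism $\bar Y\to\PP^d_K$. It is finite because $L$ is ample, and the preimage of $\AA^d_K$ is $Y$. Take $w_i=s_i/h$.
\end{proof}

\begin{proposition}\label{polydisc}
Suppose $\chara k=p>0$, and keep the notation of Lemma~\ref{noether}. Let $N$ be a sufficiently large power of $p$ and $f_i=t_i+w_i^N$. Then $f=(f_i):Y\to\AA^d_K$ is finite. For every extension of the absolute value to $\bar K$, it is \'etale at each $y\in Y(\bar K)$ with $\max_i|f_i(y)|\le1$.
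\end{proposition}

\begin{proof}
Write $dw_i=\sum_jw_{ij}\,dt_j$ with $w_{ij}\in R$. Fix monic equations over $K[w_1,\dots,w_d]$ for the $t_i$ and the $w_{ij}$. Let $e\ge1$ bound the degrees of the polynomials in $w$ which occur, and let $C\ge1$ bound the absolute values of their coefficients. With $M=\max(1,|w_1(y)|,\dots,|w_d(y)|)$ we then have
\begin{equation}\label{growth}
|t_i(y)|\le CM^e,\qquad |w_{ij}(y)|\le CM^e.
\end{equation}
Take a power $N$ of $p$ with $N\ge2e$ and $|N|C^4<1$.

If all $|f_i(y)|\le1$, the equations $w_i^N=f_i-t_i$ give $M^N\le CM^e$. Hence $M^e\le M^{N-e}\le C$ and $M^N\le C^2$. The Jacobian matrix of $f$ with respect to the $t_j$ is $(\delta_{ij}+Nw_i^{N-1}w_{ij})$, and
\[ |Nw_i^{N-1}w_{ij}|(y)\le |N|\cdot C^2\cdot C^2<1. \]
So this matrix is invertible at $y$.

Now let $y$ be a point with values in a discretely valued field whose absolute value is trivial on $K$. Then \eqref{growth} holds with $C=1$, so $\max|f_i(y)|\le1$ forces $M=1$. As $R$ is integral over $K[w]$, the point $y$ is integral. By the valuative criterion $f$ is proper, and being affine it is finite.
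\end{proof}

\begin{theorem}\label{mixed}
Let $\chara k=p>0$, let $X=\Spec A$ be of finite type over $S$, let $(t_1,\dots,t_d):X_\eta\to\AA^d_K$ be \'etale, and let $0\le b\le d$. Then $X_s$ has a basis of open neighborhoods $U$ such that $U_\eta\setminus\{t_1\cdots t_b=0\}$ is of Artin type.
\end{theorem}

\begin{proof}
The affine sets $D(g)$ with $g\in1+\varpi A$ form a basis of neighborhoods of $X_s$, so it is enough to find one $U$. Choose $w_i$ as in Lemma~\ref{noether} for $Y=X_\eta$, and write $w_i=t_iv_i$ for $i\le b$. After multiplying by powers of $\varpi$, we may regard all $t_i$, $v_i$, $w_i$ as elements of $\varpi A$.

Apply Proposition~\ref{polydisc} to these rescaled functions. The resulting $f$ is an $S$-morphism $X\to\AA^d_S$ which sends $X_s$ to the origin $o$. For $i\le b$ we have
\[ f_i=t_iu_i,\qquad u_i=1+v_iw_i^{N-1}\in1+\varpi A. \]
The branch locus $\Delta\subseteq\AA^d_K$ of the finite map $f_\eta$ has no point in the unit polydisc. By Lemma~\ref{spec}, $o\notin\bar\Delta$. Proposition~\ref{affine} gives a neighborhood $W$ of $o$, disjoint from $\Delta$, with $W^\circ$ of Artin type. The open set $U=f^{-1}(W)\cap\{u_1\cdots u_b\ne0\}$ contains $X_s$. Finally, $U_\eta\setminus\{t_1\cdots t_b=0\}=f^{-1}(W^\circ)$ is finite \'etale over $W^\circ$.
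\end{proof}

\section{The equicharacteristic zero case}\label{s:equi}

\begin{theorem}\label{equi}
Let $\chara k=0$, let $X$ be regular of finite type over $S$, and let $B$ be an snc divisor whose support contains $X_s$. Then every $x\in X_s$ has a basis of open neighborhoods $U$ such that $U\setminus B$ is of Artin type over $K$.
\end{theorem}

\noindent\emph{Proof.}

\subsubsection{}
We may shrink $X$ at will, so it is enough to find one $U$. Specializing $x$, we may assume that it is closed. We may also assume that $X$ is affine and connected, and that all components $B_0,\dots,B_b$ of $B$ pass through $x$. Number them so that $B_0,\dots,B_r$ are those contained in $X_s$. Let $d=\dim X_\eta$, so that $0\le r\le b\le d$. We use induction on $d$. If $d=0$, then $X_\eta$ is finite \'etale over $K$. Suppose $d\geq1$, and put $r'=\min(r,d-1)$ and $b'=\min(b,d-1)$.

By \ref{res}, $X$ is a dense open subscheme of a regular projective $S$-scheme $\bar X$ in which the complement $\bar B$ of $X\setminus B$ is snc. We write $B_i$ also for the closures. For $1\le i<d$ put
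\[
F_i=\begin{cases}\ord_{B_i}(\varpi)\,B_i& i\le r',\\ B_i& r'<i\le b',\\ 0& i>b',\end{cases}
\]
and define $F_0$ by $\dv(\varpi)=F_0+F_1+\dots+F_{r'}$. The $F_i$ are effective, no two have a common component, and $x\in F_0$.

\subsubsection{}\label{choice}
Choose a very ample $L$ on $\bar X$ such that $\mathfrak m_xL$ and the $L(-F_i)$ are globally generated. For $1\le i<d$ we choose sections $s_i,h_i$ of $L$, with divisors $F_i+G_i$ and $H_i$, such that:
\begin{enumerate}[(i)]
\item $x\notin H_i$, and $x\in G_i$ if and only if $i>b'$;
\item $B^+=\bar B+\sum_i(G_i+H_i)$ is a reduced snc divisor.
\end{enumerate}
To do so, take successively sections of $L$, of $L(-F_i)$, and, for $s_i$ with $i>b'$, of $\mathfrak m_xL$, which are general modulo $\varpi$. By Bertini's theorem in characteristic zero, each new divisor is transversal, away from $x$, to those strata of the previous divisor which lie in $\bar X_s$. If it is required to pass through $x$, it is transversal there as well: fewer than $d$ previous components contain $x$, so the stratum of $x$ has positive dimension. Thus $B^+$ is snc along $\bar X_s$, and hence everywhere by properness. For $i>b'$, this argument depends only on $s_i$ modulo $\varpi$.

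Put $f_i=s_i/h_i$, so that $\dv f_i=F_i+G_i-H_i$.

\subsubsection{}\label{claim}
Let $Y=\bar X_\eta$ and
\[ C=\{s_i=c_ih_i,\ 1\le i<d\}\subseteq Y\times\AA^{d-1}_K. \]
Let $\Sigma\subseteq C$ be the reduced preimage of $B^-=\bar B+\sum_iH_i+\sum_{i\le b'}G_i$. Then $C\setminus\Sigma$ is the graph of $(f_i)$ over $Y\setminus B^-$. Fix an extension of the absolute value to $\bar K$, and a point $z=(y,c)\in C(\bar K)$ with
\begin{equation}\label{tube}
|c_i|<1\ \text{ for all } i,\qquad |c_1\cdots c_{r'}|>|\varpi|,\qquad c_1\cdots c_{b'}\ne0.
\end{equation}
We claim that \emph{at $z$, the map $C\to\AA^{d-1}_K$ is smooth of relative dimension one, and $\Sigma\to\AA^{d-1}_K$ is \'etale if $z\in\Sigma$.}

For $i>b'$ and $\varepsilon\in\varpi V$, replacing $s_i$ by $s_i-\varepsilon h_i$ preserves \ref{choice}(i) and (ii). It changes the pair $(C,\Sigma)$ only by a translation of the coordinate $c_i$. In proving the claim we may therefore assume that all $c_i$ are nonzero at $z$.

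\subsubsection{}\label{rank}
Let $y_0\in\bar X_s$ be the specialization of $y$. The key point is that \emph{the germs at $y_0$ of $\dv\varpi,\dv f_1,\dots,\dv f_{d-1}$ are linearly independent over $\QQ$.}

Since $|c_i|<1$, we have $s_i(y_0)=0$, that is, $y_0\in F_i\cup G_i$ for every $i\geq 1$. Let
\[ J=\{1\le i\le r' : y_0\notin G_i\cup H_i\}. \]
Suppose $m_0\dv\varpi+\sum m_i\dv f_i=0$ near $y_0$. If $i\geq1$ and $i\notin J$, some component through $y_0$ occurs in $\dv f_i$ and in none of the other divisors, so $m_i=0$. If $i\in J$, then $y_0\in F_i$, so $m_i=-m_0$. A nontrivial relation thus says that $\varpi/\prod_{i\in J}f_i$ is a unit at $y_0$. For $i\in J$ the function $f_i$ is regular at $y_0$, and $f_i(y)=c_i$. Evaluating at $y$ gives
\[ |\varpi|=\prod_{i\in J}|c_i|\ \ge\ |c_1\cdots c_{r'}|, \]
contrary to \eqref{tube}.

\subsubsection{}
As $\chara k=0$, the pair $(\bar X,B^+)$ is log smooth over $S$. Indeed, after extracting a root of a unit, $\varpi$ is a monomial in a regular system of parameters at $y_0$. The sheaf $\Omega$ of relative log differentials is locally free of rank $d$. If $I$ is the set of components of $B^+$ through $y_0$, there is a residue map
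\[ \Omega\otimes k(y_0)\longrightarrow k(y_0)^I\big/\big\langle(\ord_E\varpi)_{E\in I}\big\rangle,\qquad \dlog f_i\longmapsto(\ord_Ef_i)_{E\in I}. \]
By \ref{rank}, the forms $\dlog f_i$ are independent at $y_0$, hence also at $y$. So near $y$ there are vector fields $\theta_1,\dots,\theta_{d-1}$ on $Y$, tangent to every component of $B^+_\eta$, with $\theta_j(f_i)=\delta_{ij}f_i$.

Put $\tilde\theta_j=\theta_j+c_j\,\partial/\partial c_j$. In a local trivialization of $L$ we have $\theta_js_i=\alpha s_i$ and $\theta_jh_i=(\alpha-\delta_{ij})h_i$ for a regular function $\alpha$. Consequently
\[ \tilde\theta_j(s_i-c_ih_i)=\alpha(s_i-c_ih_i). \]
Thus the $\tilde\theta_j$ are vector fields on $C$ near $z$. They preserve the ideal of the preimage of $B^-$, and they lift the frame $c_j\,\partial/\partial c_j$ of $\GG_m^{d-1}$.

\subsubsection{}
The scheme $C$ is smooth over $K$ of dimension $d$ at $z$. To see this, consider the differentials $ds_i-c_i\,dh_i-h_i\,dc_i$ at $z$. If $h_i(y)\neq0$, the $i$-th one is the only one involving $dc_i$. If $h_i(y)=0$, then also $s_i(y)=0$. By \ref{choice}(ii), the $dh_i$ for these indices are independent modulo the span of the corresponding $ds_i$. Since all $c_i\ne0$, the $d-1$ differentials are independent. The existence of the $\tilde\theta_j$ now shows that $C\to\AA^{d-1}_K$ is smooth of relative dimension one at $z$.

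Over $\GG_m^{d-1}$, the locus in $C$ where exactly $j$ of the $h_i$ vanish has dimension at most $(d-2j)+j$. It follows that $\Sigma$ is a divisor near $z$. In characteristic zero, a derivation which preserves an ideal also preserves its radical, and the reduced singular locus of the variety it defines \cite{Sei}. If the singular locus of $\Sigma$ contained $z$, its tangent space at a nearby smooth point would contain the $d-1$ independent vectors $\tilde\theta_j$. This is impossible, as that locus has dimension at most $d-2$. So if $z\in\Sigma$, then $\Sigma$ is smooth at $z$ with tangent space spanned by the $\tilde\theta_j$. This proves the claim of \ref{claim}.

\subsubsection{}
Consider the semistable scheme
\[ W=\Spec V[c_0,\dots,c_{d-1}]/(c_0\cdots c_{r'}-\varpi), \]
with the snc divisor $B_W=\{c_0\cdots c_{b'}=0\}$ and the point $w$ where all $c_i$ vanish. The coordinates $c_1,\dots,c_{d-1}$ identify $W\setminus B_W$ with $\{c_1\cdots c_{b'}\ne0\}\subseteq\AA^{d-1}_K$. A $\bar K$-point of this set specializes to $w$ exactly when it satisfies \eqref{tube}.

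Let $\Delta\subseteq W\setminus B_W$ be the locus over which $C$ fails to be smooth of relative dimension one or $\Sigma$ fails to be \'etale. It is closed because $Y$ is proper. By \ref{claim} and Lemma~\ref{spec}, $w\notin\bar\Delta$. By induction, $w$ has a neighborhood $W'$, disjoint from $\Delta$, with $W'\setminus B_W$ of Artin type.

Let $X_1$ be the complement in $X$ of all the $H_i$ and of $G_1,\dots,G_{b'}$. On $X_1$ the functions $f_1,\dots,f_{d-1}$ and $f_0=\varpi/(f_1\cdots f_{r'})$ are regular, and they vanish at $x$. They define $f:X_1\to W$ with $f(x)=w$. Put $U=f^{-1}(W')$. Since $X_1\setminus B=Y\setminus B^-$, we have
\[ U\setminus B=(C\setminus\Sigma)|_{W'\setminus B_W}. \]
As $X$ is affine, $\Sigma$ meets every component of every fiber. So $U\setminus B\to W'\setminus B_W$ is an elementary fibration. \hfill$\qed$

\begin{corollary}\label{field}
Let $Y$ be a smooth variety over a field $F$ of characteristic zero, and let $D\subseteq Y$ be an snc divisor. Every $y\in Y$ has a basis of open neighborhoods $U$ with $U\setminus D$ of Artin type.
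\end{corollary}

\begin{proof}
Again it suffices to find one $U$, for $y$ closed. Apply Theorem~\ref{equi} with $V=F[\tau]_{(\tau)}$ to $X=Y\times_F S$, $B=D\times_F S+X_s$ and $x=(y,0)$. The neighborhood obtained extends to an open subset of $Y\times\AA^1_F$, and its tower of fibrations extends over a dense open subset of $\AA^1_F$. Take the fiber over a general $\tau\in F$.
\end{proof}

\section{\texorpdfstring{$K(\pi,1)$}{K(pi,1)}-neighborhoods on log smooth schemes}\label{s:main}

\begin{theorem}\label{main}
Let $(X,\Mm_X)$ be a fine log scheme, log smooth and of finite type over $S$.
\begin{enumerate}[(a)]
\item If $X_\QQ$ is regular, then $(\mathrm A^+)$ holds for $X^\circ=X$ and for $X^\circ=X_{tr}$.
\item If $\Mm_X$ is saturated and the stalks of $\bar\Mm_X$ on $X_\QQ$ are simplicial, then $(\mathrm A^+)$ holds for $X^\circ=X_{tr}$.
\end{enumerate}
\end{theorem}

\noindent\emph{Proof.}

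\subsubsection{}\label{charts}
The hypotheses pass to \'etale $X$-schemes. It is therefore enough to find one suitable \'etale neighborhood of each point $x$ which is closed in its fiber. By Kato's structure theorem (\cite[Theorem 3.5]{Kato}, in the form of \cite[4.3--4.4]{Ach15}), we may assume that $X$ is affine, and strict and \'etale over
\[ X_P=\Spec V[P]/(\varpi-\rho). \]
Here $P$ is a fine monoid, saturated in case (b), $\rho\in P$ has infinite order, and $\bar P=P/P^*$ maps isomorphically to $\bar\Mm_{X,\bar x}$.

Let $F$ be the face generated by $\rho$. The closed subscheme $X_F\subseteq X_P$ is flat over $S$ and contains the image of $x$. So $X_\eta$ has a point over $(X_F)_\eta$, and $P/F$ is the stalk of $\bar\Mm_X$ at that point. Recall also that the algebra of a fine monoid over a field of characteristic zero is regular at a point of its closed stratum only if the monoid is free modulo units; compare \cite[4.5]{Ach15}.

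\subsubsection{}\label{coords}
\emph{Proof of (a) when $\chara k>0$ or $x\in X_\eta$.} As $X_\eta$ is smooth, $P/F$ is free. Hence the localization $P_F$ is isomorphic to $F^{gp}\oplus\NN^b$. Following \cite[6.1.3--6.1.4]{Ach15}, let $t_1,\dots,t_b$ be the generators of $\NN^b$, and choose $t_{b+1},\dots,t_d\in F^{gp}$ which together with $\rho$ form a basis of $F^{gp}\otimes\QQ$. These monomials define an \'etale map $X_\eta\to\AA^d_K$, and $X_{tr}=X_\eta\setminus\{t_1\cdots t_b=0\}$. We conclude by Corollary~\ref{field} if $x\in X_\eta$, and by Theorem~\ref{mixed} otherwise. For $X^\circ=X$ we apply these results with empty boundary.

\subsubsection{}
\emph{Proof of (a) when $\chara k=0$ and $x\in X_s$.} The homomorphism $\QQ[\tau]\to V$, $\tau\mapsto\varpi$, is regular. So is its base change $X_P\to\Spec\QQ[P]$. As $X$ is regular, $\bar P$ is free, and $X\setminus X_{tr}$ is an snc divisor containing $X_s$. Apply Theorem~\ref{equi} with $B=X\setminus X_{tr}$ or with $B=(X_s)_{red}$.

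\subsubsection{}\label{kummer}
\emph{Proof of (b) when $\chara k>0$ or $x\in X_\eta$.} By \ref{charts}, $P/F$ is simplicial. Choose $e_1,\dots,e_b\in P$ whose images span its extremal rays, and let
\[ Q=P\cap(F^{gp}\oplus\ZZ e_1\oplus\dots\oplus\ZZ e_b). \]
Then $Q^{gp}$ has finite index in $P^{gp}$, and $Q_F=F^{gp}\oplus\NN^b$. The map $\varphi:X\to X_Q$ is quasi-finite. The set $X_{tr}$ is the preimage of $(X_Q)_{tr}$ and is \'etale over it.

A quasi-finite map becomes finite on suitable \'etale neighborhoods \cite[18.12.1]{EGA}. So $\varphi$ induces a finite map $U'\to W'$ between affine \'etale neighborhoods of $x$ and $\varphi(x)$. The argument of \ref{coords} applies to $W'$, and gives a smaller neighborhood $W$ with $W_{tr}$ of Artin type. If $U\subseteq U'$ is its preimage, then $U_{tr}\to W_{tr}$ is finite \'etale.

\subsubsection{}
\emph{Proof of (b) when $\chara k=0$ and $x\in X_s$.} Suppose first that $V=k[[\varpi]]$. As $\bar P$ is simplicial, we can choose $e_0,\dots,e_b\in P$ spanning its extremal rays, with
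\[ n\rho=e_0+\dots+e_r \]
for some $n\geq 1$ and $0\le r\le b$. Indeed, this can be arranged in $\bar P$ by rescaling, and then in $P$ by changing $e_0$ by a unit. Put $Q=P^*\oplus\bigoplus\NN e_i$ and $V_0=k[[\varpi^n]]$. The $V_0$-scheme
\[ X'=\Spec V_0[Q]/(\varpi^n-e_0\cdots e_r) \]
is semistable with snc boundary. Moreover $X_P=\Spec V_0[P]/(\varpi^n-e_0\cdots e_r)$ is finite over $X'$, and \'etale over the complement of the boundary. We argue as in \ref{kummer}, using Theorem~\ref{equi} over $V_0$. This gives a neighborhood $U$ with $U_{tr}$ of Artin type over $k((\varpi^n))$, hence over $K$.

In general $\hat V\simeq k[[\varpi]]$, so we obtain such a neighborhood over $\hat V$. By N\'eron desingularization \cite[\S 3.6]{BLR}, $\hat V$ is a filtered colimit of smooth $V$-algebras. The neighborhood is defined over one of them, say $R$, and we may assume that its tower of fibrations is defined over $R[1/\varpi]$. The point $R\to\hat V\to k$ lifts to a map $R\to V_1$, where $V_1$ is \'etale over $V$ and $V_1\otimes_V k=k$. Base change to $V_1$ gives the required \'etale neighborhood of $x$. \hfill$\qed$

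\section{Two counterexamples}\label{s:examples}

The first example shows that in residue characteristic zero, $(\mathrm A^+)$ needs a hypothesis on the monoids. By Theorem~\ref{main}(a), the same toric equations over a mixed characteristic base define a scheme which does satisfy $(\mathrm A^+)$.

\begin{proposition}\label{polygon}
Let $V=\CC[\tau]_{(\tau)}$. There is an fs log smooth $X$ of relative dimension two, with $X_{tr}=X_\eta$, and a point $x\in X_s$ with the following property. For no \'etale neighborhood $U$ of $x$ does $U_\eta$ have a finite \'etale surjective cover of Artin type.
\end{proposition}

For a subgroup $\Lambda\simeq\ZZ^2$ of a group $G$, call a line in $\Lambda\otimes\QQ$ \emph{special} if it contains a nonzero $\lambda\in\Lambda$ whose centralizer in $G$ contains a nonabelian free group. The special lines do not change when we intersect $G$ and $\Lambda$ with a subgroup of finite index in $G$.

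\begin{lemma}\label{three}
If $G$ is the topological fundamental group of a connected complex surface of Artin type, then every $\Lambda\simeq\ZZ^2$ in $G$ has at most three special lines.
\end{lemma}

\begin{proof}
The surface is a finite cover of a bundle whose fiber and base are connected affine curves, so we may assume it is such a bundle. Then there is an exact sequence $1\to\Phi\to G\to\Psi\to1$ with $\Phi$ and $\Psi$ free. The image of $\Lambda$ in $\Psi$ is infinite cyclic, and $\Lambda\cap\Phi$ is generated by an element $\alpha\ne1$.

Suppose there are three special lines other than $\QQ\alpha$. Taking powers, we can represent them by elements $\lambda_1,\lambda_2,\lambda_3$ as in the definition, with the same image in $\Psi$. They differ from each other by nonzero powers of $\alpha$. The centralizer of $\lambda_j$ has cyclic image in $\Psi$, so it meets $\Phi$ in a nonabelian group. It therefore contains some $\beta_j\in\Phi$ which does not commute with $\alpha$.

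In particular the fiber is hyperbolic, and $\Phi$ acts on the circle at infinity as a Fuchsian group of finite covolume. By Nielsen's theory (see \cite[\S 8.2]{FM}), this extends to an action of $G$ by orientation preserving homeomorphisms. An element which commutes with a nontrivial element of $\Phi$ fixes each of its one or two fixed points. Hence $\lambda_j$ fixes $\mathrm{Fix}(\alpha)$ pointwise, and also a point $p_j\in\mathrm{Fix}(\beta_j)$. By discreteness, $p_j\notin\mathrm{Fix}(\alpha)$.

The complement of $\mathrm{Fix}(\alpha)$ consists of at most two arcs, so we may assume that $p_1$ and $p_2$ lie in the same arc $I$. The element $\lambda_1$ fixes all the points $\alpha^np_1$, which accumulate at both ends of $I$. So its orbits in $I$ are relatively compact. But $\lambda_1=\alpha^m\lambda_2$ with $m\neq0$, and $\lambda_1^np_2=\alpha^{mn}p_2$ leaves every compact subset of $I$. This is a contradiction.
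\end{proof}

\begin{proof}[Proof of Proposition~\ref{polygon}]
Let $\Pi$ be the quadrilateral with vertices $(0,0)$, $(2,0)$, $(1,2)$, $(0,1)$. No two of its edges are parallel. Let $T$ be the affine toric threefold of the cone over $\Pi\times\{1\}$, with fixed point $x$, and let $\tau:T\to\AA^1$ be the last character. For each edge $e$, the primitive affine function which vanishes on $e$ and is nonnegative on $\Pi$ gives a monomial $z_e=\tau^{m_e}\chi_e$ on $T$. Here $\chi_e$ is a primitive character of $\GG_m^2$. Let
\[ X=\Big(T\setminus\bigcup\nolimits_e\{z_e=1\}\Big)\times_{\AA^1}S, \]
with the toric log structure. Let $(U,u)$ be an \'etale neighborhood of $x$, and spread it out to an \'etale scheme over $T\setminus\bigcup_e\{z_e=1\}$. If $U_\eta$ has a finite \'etale surjective cover of Artin type, so does the complex surface $U_\tau$ for all small $\tau\ne0$. We will contradict Lemma~\ref{three}.

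For small $\varepsilon>0$, the neighborhood $\{|z_e|<\varepsilon\text{ for all }e\}$ of $x$ in $T(\CC)$ lifts isomorphically to a neighborhood $M$ of $u$. For small $\tau\neq0$, its fiber $M_\tau\subseteq(\CC^*)^2$ is the preimage of a nonempty convex open set under $\log|\cdot|$. Thus $\Lambda=\pi_1(M_\tau)$ maps isomorphically to $\pi_1((\CC^*)^2)$. In particular it injects into $\pi_1(U_\tau)$, taken at a base point in $M_\tau$.

Fix an edge $e$, of lattice length $n$. The corresponding chart of $T$ is $\GG_m\times\{ab=\tau^n\}$, with coordinate $z_e$ on $\GG_m$. In an affine neighborhood of $u$, let $Z$ be the irreducible curve over the orbit $\{a=b=0\}$ whose closure contains $u$. It is \'etale over $\CC\setminus\{0,1\}$ via $z_e$. So the image of $\pi_1(Z)$ in the free group $\pi_1(\CC\setminus\{0,1\})$ has finite index. Choose a compact connected graph $\Gamma\subseteq Z$ which carries $\pi_1(Z)$ and contains a point $\gamma\in M$. As $\tau\to0$, the maps
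\[ \Gamma\times S^1\to T_\tau,\qquad (y,\theta)\mapsto\big(z_e(y),\ a=|\tau|^{n/2}\theta,\ b=\tau^n/a\big), \]
converge uniformly to the map induced by $\Gamma\to T$. Since $U\to T$ is a local homeomorphism, they lift to $U_\tau$ for small $\tau$.

The circle $\{\gamma\}\times S^1$ then lies in $M_\tau$ and represents a generator of $\ker(\chi_e:\Lambda\to\ZZ)$. It commutes with the image of $\pi_1(\Gamma)$ in $\pi_1(U_\tau)$. This image surjects onto a nonabelian free group under $z_e:U_\tau\to\CC\setminus\{0,1\}$, and so contains one. Hence the four distinct lines $\ker\chi_e$ are special, contradicting Lemma~\ref{three}.
\end{proof}

The second example shows that smoothness of the generic fiber alone does not give $(\mathrm A^+)$, even in mixed characteristic, where (B) holds by \cite{Ach17}.

\begin{proposition}\label{chern}
For every $V$ there is a flat affine $S$-scheme $X$ of finite type with smooth generic fiber, and a point $x\in X_s$, such that no \'etale neighborhood of $x$ has generic fiber of Artin type.
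\end{proposition}

\begin{proof}
Let $J$ be the complement of the incidence divisor in the product of $\PP^2_S$ and its dual. It is affine, and it is a torsor over $\PP^2_S$ under the cotangent bundle. Let $E$ be the tautological quotient bundle of rank two on $\PP^2$, and let $Y$ be the total space of $E^{\oplus7}$ over $J$. Then $Y$ is smooth and affine over $S$. Over any field its Chow ring is $\ZZ[h]/(h^3)$, where $h$ is the hyperplane class, and
\[ \ch_2(\Omega^1_{Y})=2\cdot\tfrac32h^2-7\cdot\tfrac12h^2=-\tfrac12h^2. \]
Let $y_1,\dots,y_n$ generate $\Oo(Y)$ over $V$, and let $X$ be the spectrum of the subring $V[\varpi y_1,\dots,\varpi y_n]$. The map $Y\to X$ is an isomorphism on generic fibers and sends $Y_s$ to a rational point $x$.

Let $(U,u)$ be an \'etale neighborhood of $x$ with $U_\eta$ of Artin type. Then $\Omega^1_{U_\eta}$ is an iterated extension of line bundles $L_i$. This property persists on open subsets, so we may now take $U$ affine. The scheme $Y'=Y\times_XU$ is smooth over $S$ with generic fiber $U_\eta$, so the $L_i$ extend to $Y'$. Its special fiber has $Y_{k(u)}$ as a component, on which $c_1(L_i)=a_ih$ with $a_i\in\ZZ$. Specialization of Chern classes \cite[\S 20.3]{Ful} gives $-\frac12=\frac12\sum a_i^2$, which is absurd.
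\end{proof}

\end{document}
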